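\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\eps{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\numberwithin{equation}{section}

\title[A martingale characterization of maximal regularity]{A martingale characterization of maximal regularity in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

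\begin{document}

\begin{abstract}
We characterize $L^p$-maximal regularity of the Cauchy problem $\dot u+Au=f$ in an arbitrary Banach space. It holds if and only if the operators $i\xi(i\xi+A)^{-1}$, taken on each half-axis in the order of increasing $|\xi|$, define uniformly bounded martingale transforms. In UMD spaces this condition is $R$-boundedness, and we recover Weis' theorem. We obtain analogous characterizations for fractional order problems and for a class of Volterra equations. We also show, without the UMD assumption, that $-u''+Au=f$ has maximal regularity if and only if $\dot u+A^{1/2}u=f$ has it.
\end{abstract}

\maketitle

\section{Motivation and description of the main result}

Maximal regularity is the linear estimate behind most fixed point arguments for quasilinear parabolic equations. Let $X$ be a complex Banach space with norm $|\cdot|$, let $-A$ generate a bounded analytic $C_0$-semigroup on $X$, and let $p\in(1,\infty)$. The problem
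\begin{equation}\label{first}
\dot u+Au=f\text{ on }\R_+,\qquad u(0)=0,
\end{equation}
has {\em $L^p$-maximal regularity} if $\|\dot u\|_p+\|Au\|_p\leq C\|f\|_p$ for all $f\in L^p(\R_+;X)$. The theory has two basic questions. Which operators have this property, and to which other norms in the time variable does the estimate extend? \\

The known answers to the second question need no assumption on $X$. Maximal regularity does not depend on $p$; see Dore \cite{Do93}. It extends to rearrangement invariant spaces with Muckenhoupt weights by Chill \& Fiorenza \cite{ChFi14}. Chill \& Kr\'ol \cite{ChKr18} extended it to one-sided weights on the half-line, also for second order problems, fractional order problems and Volterra equations. For the sharp dependence on a one-sided weight in the underlying Calder\'on-Zygmund theory, see Lerner \cite{Le26}. All these extrapolation theorems take the unweighted estimate as their hypothesis.

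The known answers to the first question depend on the geometry of $X$. Recall that a set $\cT\subseteq\cL(X)$ is {\em $R$-bounded} if
\[
\Big\|\sum_k r_kT_kx_k\Big\|_p\leq C\,\Big\|\sum_k r_kx_k\Big\|_p
\]
for all finite sequences $T_k\in\cT$ and $x_k\in X$, where the $r_k$ are independent random signs. The least constant is denoted by $\cR(\cT)$. In Hilbert spaces, \eqref{first} always has maximal regularity by De Simon \cite{De64}. Kalton \& Lancien \cite{KaLa00} showed that no other space with an unconditional basis has this property. Weis \cite{We01} proved that in a UMD space maximal regularity is equivalent to the $R$-boundedness of $\{J(i\xi):\xi\in\R\setminus\{0\}\}$, where
\[
J(\zeta):=J_A(\zeta):=\zeta(\zeta+A)^{-1}.
\]
By Cl\'ement \& Pr\"uss \cite{ClPr01}, $R$-boundedness is necessary in every Banach space, but it is not always sufficient (see Example \ref{ex.hardy}). Outside the UMD class there are sufficient conditions of a quite different kind, notably the theorem of Da Prato \& Grisvard \cite{DaGr75} on real interpolation spaces. The endpoint cases $p=1$ and $p=\infty$ were characterized by Kalton \& Portal \cite{KaPo08}. For recent work beyond UMD spaces, see Lorist, van Neerven, Veraar \& Weis \cite{LNVW26}. To our knowledge, no necessary and sufficient condition valid in all Banach spaces was available for $p\in(1,\infty)$. \\

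The main result of this article, Theorem \ref{thm.main}, gives such a condition. {\em In every Banach space, \eqref{first} has $L^p$-maximal regularity if and only if there is a constant $C$ such that, for each of the two signs,
\begin{equation}\label{main}
\Big\|\sum_{k=1}^nJ(\pm i\lambda_k)\,d_k\Big\|_p\leq C\,\Big\|\sum_{k=1}^nd_k\Big\|_p
\end{equation}
for all $X$-valued martingale difference sequences $(d_k)$ and all $0<\lambda_1\leq\dots\leq\lambda_n$.}

For $d_k=r_kx_k$ this is Weis' condition. For general martingales the monotonicity of $(\lambda_k)$ is essential, and it is the reason why \eqref{main} can hold in spaces without the UMD property. In the endpoint spaces of Da Prato and Grisvard, for example, \eqref{main} follows from Doob's inequality. The theorem is a counterpart, for a single operator $A$, of the theorem of Burkholder \cite{Bu83} and Bourgain \cite{Bo83} on the Hilbert transform. As in that theorem, the martingale inequality is equivalent to the existence of certain concave functions (Proposition \ref{prop.burk}).

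Condition \eqref{main} splits into $R$-boundedness on the imaginary axis and a martingale inequality on the positive axis. The second part does not depend on the equation: once it holds, $R$-boundedness of the symbol also characterizes maximal regularity of fractional order problems and of a class of Volterra equations (Theorem \ref{thm.volterra}). By itself, it is equivalent to maximal regularity of $-u''+Au=f$, and to maximal regularity of $\dot u+A^{1/2}u=f$ (Theorem \ref{thm.elliptic}). The relation between these two problems was studied by Cl\'ement \& Guerre-Delabri\`ere \cite{ClGu98}, who obtained the implication from the second order problem to the first order problem in UMD spaces. \\

In Section \ref{sec.mb} we prove the necessity of the martingale inequality by transference to a stationary Markov chain, following the method of Coifman \& Weiss \cite{CoWe77}. For the sufficiency, martingale transforms directly produce only even symbols, and neither the Hilbert transform nor the Littlewood-Paley inequality is available on $L^p(\R;X)$. The main observation, in Section \ref{sec.dec}, is that martingale differences can nevertheless be decoupled once they are multiplied by lacunary differences of the resolvent. In Section \ref{sec.mult} we deduce a multiplier theorem from this, and Section \ref{sec.apply} contains the results on maximal regularity.

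The decoupling step adapts an argument of McConnell \cite{Mc89}, and square functions are paired as in Kalton \& Weis \cite{KaWe01}. The representation of even multipliers by martingales goes back to Stein \cite{St70}; see also Ba\~nuelos \& Bogdan \cite{BaBo07}. Martingale transforms with operator valued coefficients were studied by Mart\'inez \& Torrea \cite{MaTo00} and Girardi \& Weis \cite{GiWe05}.

\section{Martingale bounded families}\label{sec.mb}

In this section we introduce the martingale condition and show that every Fourier multiplier gives rise to it. The exponent $p\in(1,\infty)$ is fixed throughout. The differences of a martingale $(f_k)_{k=1}^n$ are $d_k:=f_k-f_{k-1}$, with $f_0:=0$. We use without comment that sums, products and closed absolutely convex hulls of $R$-bounded sets are $R$-bounded \cite[Chapter 8]{HNVW}.

\begin{definition}
A function $S:(0,\infty)\to\cL(X)$ is {\em martingale bounded} if there is a constant $\beta$ such that
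\begin{equation}\label{mb}
\Big\|\sum_{k=1}^nS(\lambda_k)d_k\Big\|_p\leq\beta\,\|f_n\|_p
\end{equation}
for every martingale $(f_k)_{k=1}^n$ in $L^p(\Omega;X)$, on any probability space $\Omega$, and all $0<\lambda_1\leq\dots\leq\lambda_n$. The least constant is denoted by $\cM_p(S)$.
\end{definition}

\begin{remark}\label{rem.mb}
(a) The range of a martingale bounded function is $R$-bounded: order the $\lambda_k$ and take $d_k=r_kx_k$. In a UMD space the converse holds, since random signs can be inserted on both sides of \eqref{mb}.

(b) Martingale boundedness is preserved by pointwise sums and products, by nondecreasing changes of the variable $\lambda$, and by averages $\int_0^\infty S(s\lambda)w(s)\ud s$ with $w\in L^1(0,\infty)$.

(c) We have $\cM_{p'}(S^*)=\cM_p(S)$. Indeed, conditional expectations are symmetric with respect to the pairing of $L^p(\Omega;X)$ and $L^{p'}(\Omega;X^*)$, and each of these spaces is norming for the other.

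(d) It suffices to check \eqref{mb} on finite probability spaces. To see this, choose increasing finite $\sigma$-algebras $\cF_k'\subseteq\cF_k$ for which $\E(f_n|\cF_k')=\E(f_k|\cF'_k)$ is close to $f_k$. After multiplying the martingale by an independent random sign, one may also assume that $\E f_1=0$.

(e) Let $S$ be bounded, and assume that the variation of $\lambda\mapsto S(\lambda)^*x^*$ is at most $C|x^*|$ for all $x^*$ in a norming subspace of $X^*$. Summation by parts gives $|\sum_kS(\lambda_k)d_k|\leq C'\max_k|f_k|$, so that $S$ is martingale bounded by Doob's inequality. By (c), the same conclusion holds if the variation of $\lambda\mapsto S(\lambda)x$ is at most $C|x|$ for all $x\in X$.
\end{remark}

We write $\hat f(\xi)=\int e^{-i\xi t}f(t)\ud t$, and denote by $\cS_0$ the space of Schwartz functions whose Fourier transform has compact support in $\R\setminus\{0\}$. For a bounded continuous function $m:\R\setminus\{0\}\to\cL(X)$ put
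\[
\Lambda_m(f,g):=\frac1{2\pi}\int_\R\langle m(\xi)\hat f(\xi),\hat g(-\xi)\rangle\ud\xi .
\]
Then $m$ is an {\em $L^p$-multiplier} of norm at most $C$ if and only if
\begin{equation}\label{mult}
|\Lambda_m(f,g)|\leq C\,\|f\|_p\|g\|_{p'}\qquad(f\in\cS_0\otimes X,\ g\in\cS_0\otimes X^*).
\end{equation}
By simultaneous approximation in $L^p$, $L^{p'}$ and $L^2$, this inequality extends to step functions. The theorem of Cl\'ement \& Pr\"uss \cite{ClPr01} says that, in any Banach space, the range of such a multiplier is $R$-bounded. We need the following companion of their result, in which $\pi_\lambda(\xi):=\frac{\lambda}{\pi(\lambda^2+\xi^2)}$ is the Poisson kernel.

\begin{theorem}\label{thm.nec}
If $m$ is an $L^p$-multiplier of norm $C$, then its Poisson integral
\[
\tilde m(\lambda):=\int_\R m(\xi)\,\pi_\lambda(\xi)\ud\xi\qquad(\lambda>0)
\]
is martingale bounded, and $\cM_p(\tilde m)\leq C$.
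\end{theorem}

\begin{proof}
By Remark \ref{rem.mb}(d), let $f=\sum_{k=1}^nd_k$ have mean zero on a finite probability space $(\Omega,\mathbb P)$, all of whose points have positive mass. Let $\E_k$ be the conditional expectations of the filtration, put $\E_0:=\E$ and $\lambda_0:=0$, and define
\[
G:=\sum_{k=1}^n(\lambda_k-\lambda_{k-1})(I-\E_{k-1}).
\]
Then $Gd_k=\lambda_kd_k$. Since $(\lambda_k)$ is nondecreasing, $-G$ generates a symmetric Markov semigroup on $(\Omega,\mathbb P)$. Let $(\omega_t)_{t\geq0}$ be the associated Markov chain with initial law $\mathbb P$, and write $\mathbf E$ for the expectation over its paths. The chain is stationary, and for $g:\Omega\to X^*$ and $T\in\cL(X)$,
\begin{equation}\label{corr}
\mathbf E\,\langle Tf(\omega_s),g(\omega_t)\rangle=\sum_ke^{-\lambda_k|t-s|}\,\E\langle Td_k,g\rangle .
\end{equation}

For $\tau>0$, consider the random step functions $F(t):=1_{(0,\tau)}(t)f(\omega_t)$ and $H(t):=1_{(0,\tau)}(t)g(\omega_t)$. By \eqref{mult}, H\"older's inequality and stationarity,
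\[
\tau^{-1}\,|\mathbf E\,\Lambda_m(F,H)|\leq C\,\|f\|_p\|g\|_{p'} .
\]
The functions $F$ and $H$ are uniformly bounded and take values in fixed finite dimensional spaces, so Plancherel's theorem allows us to interchange $\mathbf E$ and the integral in $\Lambda_m$. By \eqref{corr},
\[
\tau^{-1}\,\mathbf E\,\Lambda_m(F,H)=\sum_k\int_\R\E\langle m(\xi)d_k,g\rangle\,\pi_{\lambda_k,\tau}(\xi)\ud\xi,
\]
where
\[
\pi_{\lambda,\tau}(\xi):=\frac1{2\pi}\int_{-\tau}^\tau\Big(1-\frac{|t|}\tau\Big)e^{-\lambda|t|}e^{i\xi t}\ud t .
\]
This is the convolution of $\pi_\lambda$ with the Fej\'er kernel, and it tends to $\pi_\lambda$ in $L^1(\R)$ as $\tau\to\infty$. Hence $|\E\langle\sum_k\tilde m(\lambda_k)d_k,g\rangle|\leq C\|f\|_p\|g\|_{p'}$ for every $g$.
\end{proof}

The next statement is an instance of Burkholder's method \cite{Bu86}. It is not needed in the later proofs, but it expresses our criteria without probability. A martingale is {\em dyadic} if its differences have the form $r_kh_k(r_1,\dots,r_{k-1})$.

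\begin{proposition}\label{prop.burk}
For $S:(0,\infty)\to\cL(X)$ the following are equivalent.
\begin{itemize}
\item[(i)] $S$ is martingale bounded.
\item[(ii)] Inequality \eqref{mb} holds, with some $\beta$, for all dyadic martingales.
\item[(iii)] There are a constant $C$ and functions $U_\lambda:X\times X\to\R$, nonincreasing in $\lambda>0$, such that $U_\lambda(0,0)\leq0$, $U_\lambda(x,y)\geq|y|^p-C|x|^p$, and $h\mapsto U_\lambda(x+h,y+S(\lambda)h)$ is concave on $X$ for all $x$, $y$, $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial. Assume (ii), and put
\[
U_\lambda(x,y):=\sup\Big(\Big\|y+\sum_kS(\lambda_k)d_k\Big\|_p^p-(2\beta)^p\Big\|x+\sum_kd_k\Big\|_p^p\Big),
\]
where the supremum runs over all dyadic martingales and all $\lambda\leq\lambda_1\leq\dots\leq\lambda_n$. Then $U_\lambda$ is nonincreasing in $\lambda$, and
\[
|y|^p-(2\beta)^p|x|^p\leq U_\lambda(x,y)\leq2^p(|y|+\beta|x|)^p .
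\]
Take competitors at the two points $(x\pm h,y\pm S(\lambda)h)$. After inserting zero differences, we may assume that they use the same sequence $(\lambda_k)$. We obtain a competitor at $(x,y)$ by making a first step $\pm h$ with parameter $\lambda$ and then following the corresponding martingale. This proves midpoint concavity, and concavity follows from local boundedness.

Assume (iii). For a mean zero martingale on a finite probability space, put $g_k:=\sum_{j\leq k}S(\lambda_j)d_j$. By Jensen's inequality and the monotonicity in $\lambda$, the sequence $\E U_{\lambda_k}(f_k,g_k)$ is nonincreasing, and its first term is nonpositive. Hence $\|g_n\|_p^p\leq C\|f_n\|_p^p$.
\end{proof}

\section{The decoupling inequality}\label{sec.dec}

A closed operator $A$ is {\em sectorial} if $\lambda+A$ is invertible for all $\lambda>0$ and $\sup_{\lambda>0}\|J(\lambda)\|<\infty$. When we say that $J$ is martingale bounded, we mean its restriction to $(0,\infty)$. In this section and the next one we assume that $A$ is sectorial and that $\beta:=\cM_p(J)<\infty$. We put
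\[
\Delta(\mu):=J(2\mu)-J(\mu)=\mu A(\mu+A)^{-1}(2\mu+A)^{-1}\qquad(\mu>0).
\]
A sequence of positive numbers $\mu_j$ is {\em lacunary} if $\mu_{j+1}\geq2\mu_j$ for all $j$. The first two lemmas replace the unconditionality and the decoupling which one has in UMD spaces. By Remark \ref{rem.mb}(c), their proofs also apply to $\Delta^*$, $X^*$ and $p'$.

\begin{lemma}\label{lem.blocks}
Let $(f_k)_{k=1}^n$ be a martingale, let $0\leq a_1\leq b_1\leq a_2\leq\dots\leq b_l\leq n$, and let $(\mu_j)$ be lacunary. Then, for all signs $\eps_j=\pm1$,
\[
\Big\|\sum_{j=1}^l\eps_j\Delta(\mu_j)(f_{b_j}-f_{a_j})\Big\|_p\leq2\beta\,\|f_n\|_p .
\]
\end{lemma}

\begin{proof}
We define two sequences $(\lambda_k)$ and $(\lambda_k')$. For $a_j<k\leq b_j$, let $(\lambda_k,\lambda_k')$ be $(2\mu_j,\mu_j)$ if $\eps_j=1$, and $(\mu_j,2\mu_j)$ if $\eps_j=-1$. For $b_{j-1}<k\leq a_j$, where $b_0:=0$, let both be $\mu_j$. For $k>b_l$, let both be $2\mu_l$. By lacunarity both sequences are nondecreasing, and the sum in question equals $\sum_k(J(\lambda_k)-J(\lambda_k'))d_k$.
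\end{proof}

\begin{lemma}\label{lem.dec}
Let $Z_k$, $Z_k'$ $(1\leq k\leq n)$ be independent, identically distributed real random variables. Let $d_k=h_k(Z_1,\dots,Z_{k-1},Z_k)\in L^p(\Omega;X)$ have mean zero with respect to $Z_k$, and put $e_k:=h_k(Z_1,\dots,Z_{k-1},Z_k')$. Then, for every lacunary sequence $(\mu_k)$ and all signs $\eps_k$,
\[
\Big\|\sum_k\eps_k\Delta(\mu_k)e_k\Big\|_p\leq4\beta\,\Big\|\sum_kd_k\Big\|_p .
\]
\end{lemma}

\begin{proof}
Let $\cG_{2k}$ be generated by $Z_j$, $Z_j'$ $(j\leq k)$. Let $\cG_{2k-1}$ be generated by $\cG_{2k-2}$, $\min(Z_k,Z_k')$ and $\max(Z_k,Z_k')$. Under the exchange of $Z_k$ and $Z_k'$, the function $D_{2k-1}:=\frac12(d_k+e_k)$ is symmetric and $D_{2k}:=\frac12(d_k-e_k)$ is antisymmetric. Hence $(D_i)$ is a martingale difference sequence with respect to $(\cG_i)$, and its sum is $\sum_kd_k$. Apply Lemma \ref{lem.blocks} once to the odd steps and once to the even steps, and use $e_k=D_{2k-1}-D_{2k}$.
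\end{proof}

To pair these estimates with their duals we need two factors $\Delta$, while the operators to be estimated contain only one. The third lemma supplies the missing factor.

\begin{lemma}\label{lem.pair}
Let $\cT$ be an $R$-bounded set of operators which commute with the resolvent of $A$. Let $\Sigma$ be a $\sigma$-finite measure space, and consider finitely many $\mu_k>0$, $x_k\in L^p(\Sigma;X)$, $y_k\in L^{p'}(\Sigma;X^*)$ and strongly measurable $T_k:\Sigma\to\cT$. Assume that
\[
\Big\|\sum_k\eps_k\Delta(s\mu_k)x_k\Big\|_p\leq M,\qquad\Big\|\sum_k\eps_k\Delta(s\mu_k)^*y_k\Big\|_{p'}\leq M'
\]
for all $s>0$ and all signs $\eps_k$. Then, with a constant $C$ depending only on $\beta$,
\[
\Big|\sum_k\int_\Sigma\langle\Delta(\mu_k)T_kx_k,y_k\rangle\Big|\leq C\,\cR(\cT)\,MM'.
\]
\end{lemma}

\begin{proof}
For $\lambda\leq\mu$ we have
\[
\Delta(\lambda)\Delta(\mu)=\frac\lambda{2\mu}\,(I-J(\lambda))(I-J(2\lambda))J(\mu)J(2\mu).
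\]
By Remark \ref{rem.mb}(a), it follows that
\begin{equation}\label{decay}
\cR\big(\{\Delta(\mu)\Delta(s\mu):\mu>0\}\big)\leq(1+\beta)^4\min(s,s^{-1})\qquad(s>0).
\end{equation}
Next, $\Delta(\mu)=\delta(A/\mu)$ with $\delta(z):=\frac z{(1+z)(2+z)}$. The integral $\int_0^\infty\delta(z/s)^3\frac{\ud s}s$ has the same positive value $1/c$ for all $z\in\C\setminus(-\infty,0]$. Inserting this into the Dunford integral for $\delta(A/\mu)$ \cite[Chapter 2]{Ha06} and using Fubini's theorem, we obtain the norm convergent representation
\[
\Delta(\mu)=c\int_0^\infty\Delta(\mu)\Delta(s\mu)^3\,\frac{\ud s}s .
\]
Put $W_k(s):=\Delta(\mu_k)\Delta(s\mu_k)T_k$. By the orthogonality of random signs, the sum to be estimated equals
\[
c\int_0^\infty\!\!\int_\Sigma\E\Big\langle\sum_kr_kW_k(s)\Delta(s\mu_k)x_k,\ \sum_kr_k\Delta(s\mu_k)^*y_k\Big\rangle\,\frac{\ud s}s .
\]
Apply H\"older's inequality, and then remove the operators $W_k(s)$ by $R$-boundedness at each point of $\Sigma$. By \eqref{decay}, the inner integral is at most $(1+\beta)^4\min(s,s^{-1})\cR(\cT)MM'$ in modulus, which is integrable with respect to $\ud s/s$.
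\end{proof}

We apply these lemmas through the resolvent identity in the following form. If $\mu>0$, $\zeta\neq0$ and $\zeta+A$ is invertible, then
\begin{equation}\label{factor}
\begin{split}
&J(\zeta)-J(\mu)=\Delta(\mu)\,Q(\zeta,\mu),\quad\text{where}\\
&Q(\zeta,\mu):=\Big(\frac\zeta\mu-1\Big)\Big(I+\Big(\frac{2\mu}\zeta-1\Big)J(\zeta)\Big).
\end{split}
\end{equation}
Moreover, $\zeta J'(\zeta)=J(\zeta)-J(\zeta)^2$. Therefore $Q$, $\zeta\partial_\zeta Q$ and $\zeta^2\partial_\zeta^2Q$ are polynomials in $J(\zeta)$ of degree at most three. Their scalar coefficients are bounded as long as $|\zeta|/\mu$ stays in a compact subset of $(0,\infty)$.

\begin{proposition}\label{prop.rays}
Let $w\in\C$ with $|w|=1$. If the operators $J(w\lambda)$, $\lambda>0$, exist and form an $R$-bounded set, then $\lambda\mapsto J(w\lambda)$ is martingale bounded.
\end{proposition}

\begin{proof}
Put $B_j(u):=Q(wu2^j,2^j)$ for $j\in\Z$ and $u\in[1,2]$. The operators $B_j(u)$ and $B_j'(u)$ form an $R$-bounded set. For $2^j\leq\lambda<2^{j+1}$, formula \eqref{factor} gives
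\[
J(w\lambda)=J(2^j)+\Delta(2^j)B_j(1)+\int_1^21_{\{u2^j\leq\lambda\}}\,\Delta(2^j)B_j'(u)\ud u .
\]
Given a martingale and a nondecreasing sequence $(\lambda_k)$, let $x_j(u)$ be the sum of those $d_k$ for which $u2^j\leq\lambda_k<2^{j+1}$. Then
\begin{align*}
\sum_kJ(w\lambda_k)d_k={}&\sum_jJ(2^j)x_j(1)+\sum_j\Delta(2^j)B_j(1)x_j(1)\\
&+\int_1^2\sum_j\Delta(2^j)B_j'(u)x_j(u)\ud u .
\end{align*}
The first sum on the right has norm at most $\beta\|f_n\|_p$. We pair the other terms with $g\in L^{p'}(\Omega;X^*)$. Let $y_j(u)$ be the corresponding sum of martingale differences of $g$, so that $\E\langle Tx_j(u),g\rangle=\E\langle Tx_j(u),y_j(u)\rangle$ for every $T\in\cL(X)$. For fixed $u$, Lemma \ref{lem.blocks} gives the hypothesis of Lemma \ref{lem.pair} with $\mu_j=2^j$, $M=2\beta\|f_n\|_p$ and $M'=2\beta\|g\|_{p'}$. The claim follows by integration over $u$.
\end{proof}

\section{A multiplier theorem in arbitrary Banach spaces}\label{sec.mult}

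We now pass from martingales to Fourier multipliers. We call a function $b\in C^2(\R\setminus\{0\};\C\setminus\{0\})$ {\em admissible} if there are constants $C$, $c$, $\gamma>0$ such that
\begin{align*}
|\xi b'(\xi)|+|\xi^2b''(\xi)|&\leq C\,|b(\xi)| &&(\xi\neq0),\\
|b(\xi)|&\geq c\,|\xi/\eta|^\gamma\,|b(\eta)| &&(|\xi|\geq|\eta|>0).
\end{align*}
Examples are $i\xi$, $\xi^2$ and $(i\xi)^\alpha$ with $\alpha>0$.

\begin{theorem}\label{thm.mult}
Let $A$ be a sectorial operator on a Banach space $X$ for which $J$ is martingale bounded. Let $b$ be admissible, and let $b(\xi)+A$ be invertible for every $\xi\neq0$. Then $m:=J\circ b$ is an $L^p$-multiplier if and only if its range is $R$-bounded.
\end{theorem}

The proof uses a random walk with Cauchy distributed steps. Fix $q\geq2$ and put $t_k:=q^{-k}$ for $k\in\Z$. Let $P_t$ be convolution with $\pi_t$, which has the symbol $e^{-t|\xi|}$. Let $Z_k$, $Z_k'$, $Z_k''$ be independent random variables with density $\pi_1$. For $N\in\mathbb N$, $x\in\R$ and $f\in\cS_0\otimes X$, define
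\begin{equation}\label{walk}
Y_k:=\sum_{j=-N}^k(q-1)t_jZ_j,\qquad f_k:=(P_{t_k}f)(x+Y_k)
\end{equation}
for $-N-1\leq k\leq N$. Since $t_k+(q-1)t_k=t_{k-1}$, the sequence $(f_k)$ is a martingale for every $x$. Its terms have norm at most $\|f\|_p$ in $L^p(\R\times\Omega;X)$. In the same way we define $g_k$ for $g\in\cS_0\otimes X^*$.

\begin{lemma}\label{lem.diag}
Let $(\mu_k)_{k\in\Z}$ be lacunary. Let $B_k\in C^2(\R;\cL(X))$ be supported in $\{q^{-1}\leq|\xi|\leq q\}$, with values that commute with the resolvent of $A$. Assume that
\[
\cT:=\{B_k^{(j)}(\xi):k\in\Z,\ \xi\in\R,\ j=0,1,2\}
\]
is $R$-bounded. Then $\sum_k\Delta(\mu_k)B_k(t_k\xi)$ is an $L^p$-multiplier of norm at most $C\,\cR(\cT)$, where $C$ depends only on $\beta$ and $q$.
\end{lemma}

\begin{proof}
Fix $f\in\cS_0\otimes X$ and $g\in\cS_0\otimes X^*$. Choose $N$ so large that $B_k(t_k\xi)\hat f(\xi)$ vanishes identically for $|k|>N$. For $|k|\leq N$ consider, on $\Sigma:=\R\times\Omega$, the decoupled differences
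\begin{align*}
x_k&:=(P_{t_k}f)\big(x+Y_{k-1}+(q-1)t_kZ_k'\big)-f_{k-1},\\
y_k&:=(P_{t_k}g)\big(x+Y_{k-1}+(q-1)t_kZ_k''\big)-g_{k-1}.
\end{align*}
We apply Lemma \ref{lem.dec} for each $x$ and integrate over $x$. This gives the hypothesis of Lemma \ref{lem.pair} with $M=8\beta\|f\|_p$ and $M'=8\beta\|g\|_{p'}$.

It remains to choose the operators $T_k$. Let $\theta\in C_c^\infty(\R\setminus\{0\})$ be even and equal to $1$ on $\{q^{-1}\leq|\xi|\leq q\}$. By Fourier inversion, define $K_k:\R\to\cL(X)$ and $\kappa:\R\to\C$ through
\[
\int_\R K_k(z)e^{i(q-1)\xi z}\ud z=e^{2|\xi|}B_k(\xi),\qquad\int_\R\kappa(z)e^{i(q-1)\xi z}\ud z=\theta(\xi).
\]
Two integrations by parts show that $(1+z^2)K_k(z)$ lies in a multiple, depending only on $q$, of the closed absolutely convex hull of $\cT$. The function $(1+z^2)\kappa(z)$ is bounded. Hence the values of
\[
T_k:=\frac{K_k(Z_k')}{\pi_1(Z_k')}\cdot\frac{\kappa(Z_k'')}{\pi_1(Z_k'')}
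\]
commute with the resolvent, and they form a set with $R$-bound at most $C\,\cR(\cT)$.

Now integrate $\langle\Delta(\mu_k)T_kx_k,y_k\rangle$ over $Z_k'$ and $Z_k''$. The terms $f_{k-1}$ and $g_{k-1}$ drop out, because $K_k$ and $\kappa$ have integral zero. Integration over $x$ then removes the shift $Y_{k-1}$. Thus
\[
\int_\Sigma\langle\Delta(\mu_k)T_kx_k,y_k\rangle=\int_\R\langle\Delta(\mu_k)u_k(x),v_k(x)\rangle\ud x,
\]
where
\begin{align*}
u_k(x)&:=\int_\R K_k(z)(P_{t_k}f)(x+(q-1)t_kz)\ud z,\\
v_k(x)&:=\int_\R\kappa(z)(P_{t_k}g)(x+(q-1)t_kz)\ud z .
\end{align*}
We have $\hat u_k(\xi)=e^{t_k|\xi|}B_k(t_k\xi)\hat f(\xi)$ and $\hat v_k(\xi)=e^{-t_k|\xi|}\theta(t_k\xi)\hat g(\xi)$. Consequently,
\[
\int_\Sigma\langle\Delta(\mu_k)T_kx_k,y_k\rangle=\frac1{2\pi}\int_\R\langle\Delta(\mu_k)B_k(t_k\xi)\hat f(\xi),\hat g(-\xi)\rangle\ud\xi .
\]
Summing over $k$ and applying Lemma \ref{lem.pair}, we obtain \eqref{mult}.
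\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mult}]
The necessity is the theorem of Cl\'ement and Pr\"uss. Assume that the range of $m$ is $R$-bounded. Choose $q\geq2$ with $cq^\gamma\geq2$, and put $\mu_k:=|b(q^k)|$. By admissibility, $2\mu_k\leq\mu_{k+1}\leq C\mu_k$, and $|b(\xi)|/\mu_k$ is bounded above and below for $q^{k-1}\leq|\xi|\leq q^{k+1}$, uniformly in $k$.

Let $\Phi$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-q,q]$. Put
\[
\chi(\xi):=\Phi(\xi)-\Phi(q\xi),\qquad\eta(\xi):=\Phi(\xi)-e^{-2|\xi|}.
\]
Then $\chi$ is supported in $\{q^{-1}\leq|\xi|\leq q\}$, and $\sum_k\chi(t_k\xi)=1$ for $\xi\neq0$. Moreover, $|\eta(\xi)|\leq C\min(|\xi|,|\xi|^{-1})$ and
\[
\chi(t_k\xi)=\big(e^{-2t_k|\xi|}-e^{-2t_{k-1}|\xi|}\big)+\big(\eta(t_k\xi)-\eta(t_{k-1}\xi)\big).
\]
A summation by parts therefore gives $m=m_0+m_1-m_2$, with the absolutely convergent series
\begin{align*}
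m_0(\xi)&:=\sum_k\big(e^{-2t_k|\xi|}-e^{-2t_{k-1}|\xi|}\big)J(\mu_k),\\
m_1(\xi)&:=\sum_k\chi(t_k\xi)\big(J(b(\xi))-J(\mu_k)\big),\\
m_2(\xi)&:=\sum_k\eta(t_k\xi)\big(J(\mu_{k+1})-J(\mu_k)\big).
\end{align*}

{\em The symbol $m_0$.} For the martingales \eqref{walk} and $T\in\cL(X)$ we have
\[
\int_\R\E\langle Tf_k,g_N\rangle\ud x=\int_\R\E\langle Tf_k,g_k\rangle\ud x=\int_\R\langle TP_{2t_k}f,g\rangle\ud x .
\]
Hence, by dominated convergence,
\[
\Lambda_{m_0}(f,g)=\lim_{N\to\infty}\int_\R\E\Big\langle\sum_{|k|\leq N}J(\mu_k)(f_k-f_{k-1}),g_N\Big\rangle\ud x .
\]
Since $(\mu_k)$ is increasing, the right-hand side is at most $2\beta\|f\|_p\|g\|_{p'}$ in modulus.

{\em The symbol $m_1$.} By \eqref{factor}, $m_1$ has the form considered in Lemma \ref{lem.diag}, with $B_k(\xi):=\chi(\xi)Q(b(q^k\xi),\mu_k)$. By admissibility and the observation after \eqref{factor}, the operators $B_k(\xi)$, $B_k'(\xi)$ and $B_k''(\xi)$ are polynomials of degree at most three in $m(q^k\xi)$ with uniformly bounded coefficients. So they form an $R$-bounded set, and $m_1$ is an $L^p$-multiplier.

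{\em The symbol $m_2$.} We insert the partition of unity and use \eqref{factor} again:
\[
m_2(\xi)=\sum_{j\in\Z}\sum_{k\in\Z}\Delta(\mu_{k-j})\,\eta_j(t_k\xi)\,Q(\mu_{k-j+1},\mu_{k-j}),
\]
where $\eta_j(\xi):=\chi(\xi)\eta(q^j\xi)$. The operators $Q(\mu_{k+1},\mu_k)$ form an $R$-bounded set. Since $\eta(\xi)=1-e^{-2|\xi|}$ for $|\xi|\leq1$ and $\eta(\xi)=-e^{-2|\xi|}$ for $|\xi|\geq q$, we have $\|\eta_j\|_{C^2}\leq Cq^{-|j|}$. By Lemma \ref{lem.diag}, applied to the lacunary sequence $(\mu_{k-j})_k$, the inner sum is an $L^p$-multiplier of norm at most $Cq^{-|j|}$. Summation over $j$ completes the proof.
\end{proof}

\section{Characterization of $L^p$-maximal regularity}\label{sec.apply}

\subsection{First order problems}

The map $f\mapsto\dot u$ associated with \eqref{first} is a causal convolution operator with symbol $J(i\xi)$. As is well known, in any Banach space \eqref{first} has $L^p$-maximal regularity if and only if $\xi\mapsto J(i\xi)$ is an $L^p$-multiplier; see \cite{We01} or \cite[Chapter 17]{HNVW}. We can now prove the main result.

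\begin{theorem}\label{thm.main}
Let $-A$ generate a bounded analytic $C_0$-semigroup on an arbitrary Banach space $X$, and let $p\in(1,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] The problem \eqref{first} has $L^p$-maximal regularity.
\item[(ii)] The functions $\lambda\mapsto J(i\lambda)$ and $\lambda\mapsto J(-i\lambda)$ are martingale bounded.
\item[(iii)] The function $\lambda\mapsto J(\lambda)$ is martingale bounded, and the set $\{J(i\xi):\xi\in\R\setminus\{0\}\}$ is $R$-bounded.
\end{itemize}
\end{theorem}

\begin{proof}
The function $J$ is bounded and holomorphic on a sector which contains $\{\operatorname{Re}\zeta\geq0\}\setminus\{0\}$. Hence
\begin{equation}\label{poisson}
J(\lambda)=\int_\R J(i\xi)\pi_\lambda(\xi)\ud\xi=\int_0^\infty\big(J(is\lambda)+J(-is\lambda)\big)\pi_1(s)\ud s .
\end{equation}
The implication (i)$\Rightarrow$(iii) follows from \eqref{poisson}, Theorem \ref{thm.nec} and the theorem of Cl\'ement and Pr\"uss. The converse is Theorem \ref{thm.mult} for $b(\xi)=i\xi$. The implication (iii)$\Rightarrow$(ii) is Proposition \ref{prop.rays} for $w=\pm i$. Finally, (ii)$\Rightarrow$(iii) follows from \eqref{poisson} and Remark \ref{rem.mb}(a), (b).
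\end{proof}

\begin{remark}
If $X$ is a UMD space, then Theorem \ref{thm.main} reduces to Weis' theorem by Remark \ref{rem.mb}(a). If $A$ is invertible and $X$ is replaced by a real interpolation space $(X,D(A))_{\vartheta,1}$, then the functions $\lambda\mapsto J(\pm i\lambda)x$ have variation at most $C|x|$. In that case (ii) holds by Remark \ref{rem.mb}(e), and we recover the corresponding result of Da Prato and Grisvard.
\end{remark}

Together with the extrapolation theorem of Chill and Kr\'ol, Theorem \ref{thm.main} characterizes weighted maximal regularity. As in \cite{ChKr18}, this notion is understood locally in time, and $A_p^-(\R_+)$ is the class of one-sided weights on the half-line defined there.

\begin{corollary}
Let $-A$ generate an analytic $C_0$-semigroup on a Banach space, and let $\omega$ exceed its growth bound. Then $A+\omega$ satisfies condition {\rm(ii)} of Theorem \ref{thm.main} if and only if \eqref{first} has $E_w$-maximal regularity for every rearrangement invariant Banach function space $E$ with Boyd indices $1<p_E\leq q_E<\infty$ and every $w\in A^-_{p_E}(\R_+)$.
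\end{corollary}

\begin{proof}
Maximal regularity of $A+\omega$ on $\R_+$ is equivalent to maximal regularity of $A$ on bounded intervals \cite{Do93}. By \cite[Section 5]{ChKr18}, the latter implies $E_w$-maximal regularity for all $E$ and $w$ as in the statement. For the converse take $E=L^p$ and $w=1$.
\end{proof}

The following example shows how the criterion is tested, and that the martingale condition in (iii) cannot be omitted.

\begin{example}\label{ex.hardy}
Let $X$ be the real Hardy space $H^1(\R)$ and let $A=-\mathrm d^2/\mathrm dy^2$. The set $\{J(i\xi)\}$ is $R$-bounded, by the $\ell^2$-valued Mikhlin theorem on $H^1$. We show that $J$ is not martingale bounded, so that the heat equation does not have $L^p$-maximal regularity in $H^1(\R)$.

We use the norm $\|(\sum_r|\varphi(2^{-r}D)u|^2)^{1/2}\|_1$, where $\varphi\geq0$ generates a smooth dyadic partition of unity and equals $1$ near $\pm1$. Let $\psi$ be a Schwartz function with $\|\psi\|_1=1$ and $\operatorname{supp}\hat\psi\subseteq[-1,1]$. For $l=(j-1)n+k$ with $1\leq j\leq N$ and $1\leq k\leq n$, and for a large integer $L$, put
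\[
x_l(y):=e^{i2^{Ll}y}\psi(y-Lj),\qquad\lambda_l:=2^{L(2l-1)} .
\]
As $L\to\infty$, the norm of $\sum_la_lx_l$ tends to $|a|_*:=\sum_j(\sum_k|a_{(j-1)n+k}|^2)^{1/2}$. Moreover, $|J(\lambda_i)x_l|\to0$ for $i\leq l$, and $|J(\lambda_i)x_l-x_l|\to0$ for $i>l$. Suppose that $\beta=\cM_p(J)<\infty$. Applying \eqref{mb} to $I-J$ and letting $L\to\infty$, we get
\[
\big\|\,|(\E_la_l)_l|_*\big\|_p\leq(1+\beta)\,\big\|\,|a|_*\big\|_p
\]
for all simple random variables $a_l$ and every filtration.

Take $\Omega=[0,1)^N$, with the filtration which reveals the $k$-th binary digit of $\omega_j$ at time $l=(j-1)n+k$. Let $a_l:=2^n1_{[0,2^{-n})}(\omega_j)$. Then $\E_la_l=2^k1_{[0,2^{-k})}(\omega_j)$, and the maximum of these functions over $k$ has mean $(n+1)/2$. Divide by $N$ and let $N\to\infty$. The law of large numbers gives $(n+1)/2\leq(1+\beta)\sqrt n$, which is false for large $n$.
\end{example}

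\subsection{Second order elliptic problems}

Let $A$ be densely defined and sectorial. We say that
\begin{equation}\label{elliptic}
-u''+Au=f\quad\text{on }\R
\end{equation}
has $L^p$-maximal regularity if $\xi\mapsto\xi^2(\xi^2+A)^{-1}$, the symbol of the map $f\mapsto-u''$, is an $L^p$-multiplier. Recall that $-A^{1/2}$ generates a bounded analytic semigroup \cite[Chapter 3]{Ha06}.

\begin{theorem}\label{thm.elliptic}
For a densely defined sectorial operator $A$ on an arbitrary Banach space, the following are equivalent.
\begin{itemize}
\item[(i)] The problem \eqref{elliptic} has $L^p$-maximal regularity.
\item[(ii)] The problem $\dot u+A^{1/2}u=f$, $u(0)=0$, has $L^p$-maximal regularity.
\item[(iii)] The function $J_A$ is martingale bounded.
\end{itemize}
In particular, condition {\rm(iii)} does not depend on $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
Put $B:=A^{1/2}$ and $m(\xi):=J_A(\xi^2)$. Then
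\begin{equation}\label{evenodd}
J_B(i\xi)=m(\xi)+i\xi B(\xi^2+A)^{-1},
\end{equation}
so that $m$ is the even part of $\xi\mapsto J_B(i\xi)$.

(i)$\Rightarrow$(ii). By \eqref{poisson} and \eqref{evenodd}, the Poisson integral of $m$ is $J_B$. Hence $J_B$ is martingale bounded by Theorem \ref{thm.nec}. For $\lambda>0$ we have
\[
2\lambda B(\lambda^2+A)^{-1}=I-(2m(\lambda)-I)(2J_B(\lambda)-I).
\]
The sets $\{m(\xi)\}$ and $\{J_B(\lambda)\}$ are $R$-bounded. By this identity and \eqref{evenodd}, so is $\{J_B(i\xi)\}$, and Theorem \ref{thm.main} applies to $B$.

(ii)$\Rightarrow$(iii). By Theorem \ref{thm.main} and \eqref{evenodd}, the function $\lambda\mapsto J_A(\lambda^2)$ is martingale bounded. Now use Remark \ref{rem.mb}(b).

(iii)$\Rightarrow$(i). Apply Theorem \ref{thm.mult} with $b(\xi)=\xi^2$, using Remark \ref{rem.mb}(a).

The last assertion holds because (ii) does not depend on $p$.
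\end{proof}

\subsection{Volterra equations and fractional order problems}

Consider the Volterra equation
\begin{equation}\label{volterra}
u+a*Au=a*f\quad\text{on }\R_+,
\end{equation}
with a scalar kernel $a$ of subexponential growth, and let $b$ be the reciprocal of the Laplace transform of $a$. Writing $u=a*v$, we see that the map $f\mapsto v=f-Au$ has the symbol $J(b(i\xi))$; compare Pr\"uss \cite{Pr93}. We say that \eqref{volterra} has $L^p$-maximal regularity on $\R_+$ if this symbol is an $L^p$-multiplier. We assume the following, where $\mathbb H:=\{\operatorname{Re}\zeta\geq0\}\setminus\{0\}$.
\begin{itemize}
\item[(V1)] $b:\mathbb H\to\C\setminus\{0\}$ is continuous, is holomorphic in the interior, and restricts to an increasing bijection of $(0,\infty)$.
\item[(V2)] The function $\xi\mapsto b(i\xi)$ is admissible.
\item[(V3)] $b(\zeta)+A$ is invertible for $\zeta\in\mathbb H$, and $J\circ b$ is bounded on $\mathbb H$.
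\end{itemize}
Condition (V3) expresses that the equation is parabolic. Condition (V2) combines $2$-regularity of the kernel with a growth condition.

\begin{theorem}\label{thm.volterra}
Assume {\rm(V1)--(V3)}. In any Banach space, \eqref{volterra} has $L^p$-maximal regularity on $\R_+$ if and only if $J$ is martingale bounded and $\{J(b(i\xi)):\xi\neq0\}$ is $R$-bounded.
\end{theorem}

\begin{proof}
By (V1) and (V3), $A$ is sectorial. The sufficiency is Theorem \ref{thm.mult}. Conversely, assume maximal regularity. The $R$-boundedness follows from the theorem of Cl\'ement and Pr\"uss. Since $J\circ b$ is bounded and holomorphic in the right half-plane, the Poisson integral of the symbol is $J(b(\lambda))$. This function is martingale bounded by Theorem \ref{thm.nec}. By (V1) and Remark \ref{rem.mb}(b), so is $J$.
\end{proof}

The kernel $a(t)=t^{\alpha-1}/\Gamma(\alpha)$ gives $b(\zeta)=\zeta^\alpha$, and \eqref{volterra} becomes the fractional order problem $\partial_t^\alpha u+Au=f$ with zero initial data.

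\begin{corollary}
Let $\alpha\in(0,2)$, and assume that $J$ exists and is bounded on $\{\zeta\neq0:|\arg\zeta|\leq\alpha\pi/2\}$. Then the problem of order $\alpha$ has $L^p$-maximal regularity on $\R_+$ if and only if $J$ is martingale bounded and $\{J(\lambda e^{\pm i\alpha\pi/2}):\lambda>0\}$ is $R$-bounded.
\end{corollary}

Thus, if $A$ has maximal regularity for one order, then $R$-boundedness of the symbol decides maximal regularity for every other order, whatever the geometry of $X$.

\begin{remark}
Two questions are left open. First, Lemma \ref{lem.pair} uses the resolvent of a single operator, so our results do not cover the problem $\ddot u+B\dot u+Au=f$ with unrelated $A$ and $B$. Second, we do not know whether \eqref{main} implies the same inequality for nonincreasing sequences $(\lambda_k)$. Since $J_{A^{-1}}(\zeta)=I-J_A(1/\zeta)$, for injective $A$ with dense range this asks whether maximal regularity passes from $A$ to $A^{-1}$ in every Banach space.
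\end{remark}

\begin{thebibliography}{99}

\bibitem{BaBo07} R.~Ba\~nuelos and K.~Bogdan, \emph{L\'evy processes and Fourier multipliers}, J. Funct. Anal. \textbf{250} (2007).

\bibitem{Bo83} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983).

\bibitem{Bu83} D.~L. Burkholder, \emph{A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions}, Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983.

\bibitem{Bu86} D.~L. Burkholder, \emph{Martingales and Fourier analysis in Banach spaces}, Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{ChFi14} R.~Chill and A.~Fiorenza, \emph{Singular integral operators with operator-valued kernels, and extrapolation of maximal regularity into rearrangement invariant Banach function spaces}, J. Evol. Equ. \textbf{14} (2014).

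\bibitem{ChKr18} R.~Chill and S.~Kr\'ol, \emph{Weighted inequalities for singular integral operators on the half-line}, Studia Math. \textbf{243} (2018). Section numbers refer to the arXiv version of October 2014.

\bibitem{ClGu98} Ph.~Cl\'ement and S.~Guerre-Delabri\`ere, \emph{On the regularity of abstract Cauchy problems and boundary value problems}, Atti Accad. Naz. Lincei Rend. Mat. Appl. \textbf{9} (1998).

\bibitem{ClPr01} Ph.~Cl\'ement and J.~Pr\"uss, \emph{An operator-valued transference principle and maximal regularity on vector-valued $L_p$-spaces}, Lecture Notes in Pure and Appl. Math. 215, Dekker, 2001.

\bibitem{CoWe77} R.~R. Coifman and G.~Weiss, \emph{Transference methods in analysis}, CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{DaGr75} G.~Da Prato and P.~Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. \textbf{54} (1975).

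\bibitem{De64} L.~De Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964).

\bibitem{Do93} G.~Dore, \emph{$L^p$ regularity for abstract differential equations}, Functional Analysis and Related Topics, Lecture Notes in Math. 1540, Springer, 1993.

\bibitem{GiWe05} M.~Girardi and L.~Weis, \emph{Operator-valued martingale transforms and R-boundedness}, Illinois J. Math. \textbf{49} (2005).

\bibitem{Ha06} M.~Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces}, Vols. I--III, Springer, 2016, 2017, 2023.

\bibitem{KaLa00} N.~J. Kalton and G.~Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. \textbf{235} (2000).

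\bibitem{KaPo08} N.~J. Kalton and P.~Portal, \emph{Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for power-bounded operators}, J. Aust. Math. Soc. \textbf{84} (2008).

\bibitem{KaWe01} N.~J. Kalton and L.~Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. \textbf{321} (2001).

\bibitem{Le26} A.~K. Lerner, \emph{The one-sided $A_2$ theorem via sparse domination}, arXiv:2612.03762.

\bibitem{LNVW26} E.~Lorist, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266.

\bibitem{MaTo00} T.~Mart\'inez and J.~L. Torrea, \emph{Operator-valued martingale transforms}, Tohoku Math. J. \textbf{52} (2000).

\bibitem{Mc89} T.~R. McConnell, \emph{Decoupling and stochastic integration in UMD Banach spaces}, Probab. Math. Statist. \textbf{10} (1989).

\bibitem{Pr93} J.~Pr\"uss, \emph{Evolutionary integral equations and applications}, Birkh\"auser, 1993.

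\bibitem{St70} E.~M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}, Princeton University Press, 1970.

\bibitem{We01} L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. \textbf{319} (2001).

\end{thebibliography}

\end{document}
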